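\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inn}{\mathrm{in}}

\begin{document}

\title[Singularities with no complete intersection cover]
{Gorenstein surface singularities with no cover by a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conjecture of Neumann and Wahl on complete intersection covers remains
false when arbitrary finite coverings of the link are allowed: every Seifert
homology sphere with enough singular fibers is the link of a Gorenstein
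singularity none of whose covers is a complete intersection. We also give
quasi-homogeneous examples. The proofs rest on a criterion for a function to
remain a minimal generator of the maximal ideal in every cover.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{nw1,nw2}, Neumann and Wahl propose to find equations for surface
singularities by passing to covering spaces. Their conjecture concerns
$\Q$-Gorenstein normal surface singularities with rational homology sphere
links, and predicts that the universal abelian cover is always a complete
intersection. (Throughout, a \textit{cover} of a singularity is the normal
germ determined by a finite connected covering of its link. It is unramified
off the singular point, and it need not be Galois.) The prediction is correct
for quasi-homogeneous singularities \cite{n2}, for quotient-cusps \cite{nw1},
and for rational and minimally elliptic singularities \cite{okuma}, but not in
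general \cite{lmn,stevens}. The counterexamples, however, rule out only one
particular cover, and cusps show that another may succeed. Anderson
\cite{anderson} found a cusp none of whose Galois covers is a complete
intersection, although every cusp is covered by a hypersurface
\cite[Proposition 4.1]{nw1}. What is left of the conjecture is the assertion
that \textit{some} cover is a complete intersection.

Here we show that this assertion fails too, even for integral homology
spheres, and even for the links of Brieskorn complete intersections.

\begin{theorem}\label{thm:sphere}
Let $k\geq 3$ and $n\geq 400k^{2}$, and let $\alpha_{1},\ldots,\alpha_{n}\geq 2$
be pairwise coprime integers. The Seifert homology sphere
$\Sigma(\alpha_{1},\ldots,\alpha_{n})$ is the link of a Gorenstein normal
surface singularity $X$ such that no cover of $X$ is a complete intersection,
and every cover of $X$ has embedding dimension greater than $k$.
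\end{theorem}

\begin{theorem}\label{thm:graded}
For each $k\geq 3$ there is a quasi-homogeneous Gorenstein normal surface
singularity with the same two properties. Its resolution graph consists of a
curve of genus $2k+1$ and self-intersection $-(3k+1)$, with $k+1$ strings of
two $(-2)$-curves attached.
\end{theorem}

Neumann's theorem \cite{n2} produces a complete intersection cover from two
hypotheses, quasi-homogeneity and a rational homology sphere link. Thus
neither can be dropped, even for Gorenstein singularities and with a free
choice of cover.

One example without a complete intersection cover can already be extracted
from the literature. The counterexample to the Lipman--Zariski conjecture in
\cite{openai} is a Gorenstein singularity with free tangent sheaf and an
exceptional curve of genus 21. Its covers are singular and have free tangent
sheaves, so by K\"allstr\"om's theorem \cite{kallstrom} they are not complete
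intersections. Its link is not a rational homology sphere, so it lies outside
the Neumann--Wahl conjecture, and by Hochster's theorem \cite{hochster} no
quasi-homogeneous example can arise in that way. Our proofs use a different
obstruction and do not depend on these results. We make no claim about finite
maps branched along curves, and the bound on $n$ has not been optimized.

Let us recall some terminology. A normal surface singularity $(X,o)$ is
\textit{Gorenstein} if a punctured neighborhood of $o$ carries a nowhere
vanishing holomorphic 2-form. It is \textit{quasi-homogeneous} if it is the
vertex of $\Spec R$, where $R=\bigoplus_{j\geq 0}R_{j}$ and $R_{0}=\C$. Its
\textit{link} is the boundary of a small neighborhood of $o$, and is determined
by the resolution graph \cite{n1}. Its \textit{embedding dimension} is
$\dim\m_{X}/\m_{X}^{2}$, where $\m_{X}$ is the maximal ideal of the local
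ring. It is a \textit{complete intersection}, or ``CI,'' if in a minimal
embedding its ideal is generated by a regular sequence.

The links in our theorems have far too many coverings to examine one at a
time, so we look for something that all the covers share. Say that functions
$f_{0},\ldots,f_{k}\in\m_{X}$ \textit{persist} if their pullbacks are linearly
independent in $\m_{Y}/\m_{Y}^{2}$ for every cover $Y$ of $X$. Persistent
functions are coordinates on every cover, and quadratic relations among them
are minimal equations of every cover. Our problem is then to find persistent
functions which satisfy the equations of a twisted cubic.

The paper is arranged as follows. Section \ref{sec:alg} makes this reduction
and proves the main tool: on any cover, if two homogeneous functions both
survive a certain first order deformation, then the trace of their product
vanishes doubly along a curve. A function with a simple zero along that curve
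cannot be a sum of such products. In Section \ref{sec:constr} we build
singularities to which this applies. In Section \ref{sec:covers} we take an
arbitrary cover of each and verify that the chosen functions persist.

\section{Algebraic Preliminaries}\label{sec:alg}

\begin{proposition}\label{prop:cubic}
Suppose that $k\geq 3$, that $f_{0},\ldots,f_{k}\in\m_{X}$ persist, and that
\begin{equation}\label{eq:cubic}
f_{0}f_{2}=f_{1}^{2},\qquad f_{0}f_{3}=f_{1}f_{2},\qquad f_{1}f_{3}=f_{2}^{2}.
\end{equation}
Then every cover of $X$ has embedding dimension greater than $k$, and none is
a CI.
\end{proposition}

\begin{proof}
The first assertion is immediate. For the second, present the local ring of a
cover minimally as $\C\{w_{0},w_{1},\ldots\}/I$, with $w_{i}$ mapping to
$f_{i}$ for $i\leq k$. Let $\mathfrak{n}$ be the maximal ideal of the power
series ring, so that $I\subset\mathfrak{n}^{2}$. The three quadrics given by
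(\ref{eq:cubic}) lie in $I$. They are linearly independent modulo
$\mathfrak{n}^{3}$, hence modulo $\mathfrak{n}I$, so they belong to a minimal
set of generators of $I$. For a CI, any such set is a regular sequence. But
these three quadrics define a variety of codimension two.
\end{proof}

For the rest of this section, $V=\Spec R$ is a quasi-homogeneous normal
surface, $U=V-\{o\}$, and $\xi$ is the Euler vector field, which acts on
$R_{j}$ as multiplication by $j$. Let $\pi:U'\to U$ be any finite connected
unramified covering. It is algebraic, and the $\C^{*}$-action lifts to it after
$\C^{*}$ is replaced by an $m$-fold covering group, for some $m$. The
coordinate ring $R'$ of the corresponding cover of $V$ is therefore graded by
$\frac{1}{m}\Z_{\geq 0}$, with $R'_{0}=\C$.

A meromorphic function $F$ on an open subset of $U'$ has \textit{weight} $q$ if
$\xi F=qF$. We write $\tr F$ for the average of $F$ over the sheets of $\pi$.
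The trace preserves weights, does not increase orders of poles, and fixes
functions pulled back from $U$.

An \textit{adapted chart} for an orbit in $U$ is a system of local coordinates
$(u,\tau)$ at one of its points, of weights $0$ and $1$, such that
$\tau\neq 0$ and the orbit is given by $u=0$. On each sheet above a small
adapted chart, a holomorphic function of weight $q$ has the form
$\tau^{q}\varphi(u)$.

Fix a finite union of orbits $\Delta\subset U$, an adapted chart for each of
these orbits, a constant $\kappa\neq 0$, and integers $W\geq 1$, $\nu\geq 0$,
$e\geq 2$. In each chart put
\begin{equation}\label{eq:v}
\theta=Wu\frac{\partial}{\partial u}-\tau\frac{\partial}{\partial\tau},
\qquad v=\kappa\,\tau^{\nu}u^{-e}\,\theta .
\end{equation}
Call a holomorphic function $F$ of weight $q$ on $U'$ \textit{movable} if there
is a meromorphic function $\dot F$ of weight $q+\nu$ on $U'$, holomorphic off
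$\pi^{-1}(\Delta)$, such that $\dot F-vF$ is holomorphic above each chart.
Informally, $F$ extends to first order when a neighborhood of $\Delta$ is cut
out and glued back along $v$.

We shall impose the following condition, which involves only $U$ and not the
covering:
\begin{itemize}
\item[$(*)$] For $i=1,2$, a meromorphic function of weight $W+i\nu$ on $U$
which is holomorphic off $\Delta$, and has a pole of order at most $ie$ along
each orbit in $\Delta$, is holomorphic.
\end{itemize}

\begin{proposition}\label{prop:trace}
Assume $(*)$. Let $F$ and $G$ be movable functions on $U'$ of weights $q>0$ and
$q'>0$, where $q+q'=W$. Then $\tr(FG)$ vanishes to order at least two along
each orbit in $\Delta$.
\end{proposition}

\begin{proof}
The functions $\tr(\dot FG)$ and $\tr(\dot F\dot G)$ have weights $W+\nu$ and
$W+2\nu$, and are holomorphic off $\Delta$. In each chart,
\begin{align*}
\tr(\dot FG)&=\kappa\,\tau^{\nu}u^{-e}\tr(\theta F\cdot G)+O(1),\\
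\tr(\dot F\dot G)&=\kappa^{2}\tau^{2\nu}u^{-2e}\tr(\theta F\cdot\theta G)
+O(u^{-e}).
\end{align*}
By $(*)$, both left sides are holomorphic. Since $e\geq 2$, it follows that
\begin{equation}\label{eq:moments}
\tr(\theta F\cdot G)=O(u^{2}),\qquad \tr(\theta F\cdot\theta G)=O(u^{2}).
\end{equation}
On each sheet we have, modulo $u^{2}$,
\begin{align*}
F&=\tau^{q}(\varphi_{0}+\varphi_{1}u), &
\theta F&=\tau^{q}(-q\varphi_{0}+q'\varphi_{1}u),\\
G&=\tau^{q'}(\gamma_{0}+\gamma_{1}u), &
\theta G&=\tau^{q'}(-q'\gamma_{0}+q\gamma_{1}u).
\end{align*}
Let $\mu_{ij}$ be the average of the constants $\varphi_{i}\gamma_{j}$ over the
sheets. The term of order zero in the first equation of (\ref{eq:moments})
gives $\mu_{00}=0$. The terms of order one in the two equations give
\[
-q\,\mu_{01}+q'\mu_{10}=0,\qquad q^{2}\mu_{01}+(q')^{2}\mu_{10}=0 .
\]
This system has determinant $-qq'W\neq 0$, so $\mu_{01}=\mu_{10}=0$. Since
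$\tr(FG)$ equals $\tau^{W}\bigl(\mu_{00}+(\mu_{01}+\mu_{10})u\bigr)$ modulo
$u^{2}$, we are done.
\end{proof}

That deformability of a section forces a trace pairing to vanish is a familiar
principle; see for example its use for covers of general curves in
\cite{ll}. What matters above is the additional equation obtained by moving
both factors at once.

\section{Constructions}\label{sec:constr}

Fix $k\geq 3$. We now construct the singularities of Theorems \ref{thm:graded}
and \ref{thm:sphere}, in that order, together with functions satisfying
(\ref{eq:cubic}), and we check $(*)$ in each case.

\subsection{A quasi-homogeneous singularity}\label{sec:graded}
Let $C$ be the smooth projective curve
\[ y^{2}=x^{4k+4}-1, \]
of genus $2k+1$. Let $H$ be the divisor of poles of $x$; then $dx/y$ has
divisor $2kH$. Choose $\beta_{0},\ldots,\beta_{k}\in\C$ algebraically
independent over $\Q$, and for each $l$ choose one point $p_{l}\in C$ with
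$x(p_{l})=\beta_{l}$. Put
\[
D=kH+\tfrac13(p_{0}+\cdots+p_{k}),\qquad
R=\bigoplus_{j\geq 0}H^{0}(C,\lfloor jD\rfloor)\,t^{j}.
\]
By \cite{pinkham}, $V=\Spec R$ is a normal surface singularity whose central
exceptional curve is $C$, with self-intersection $-\deg\lceil D\rceil=-(3k+1)$.
Each $p_{l}$ contributes the string given by $3/2=2-1/2$. This is the graph of
Theorem \ref{thm:graded}.

The surface $U=V-\{o\}$ is the relative spectrum of
$\bigoplus_{j\in\Z}\OO_{C}(\lfloor jD\rfloor)t^{j}$. Away from the points
$p_{l}$ it agrees with the $\C^{*}$-bundle defined by $kH$. Near the orbit
$\Delta_{l}$ above $p_{l}$, set
\begin{equation}\label{eq:chart}
x-\beta_{l}=u^{3},\qquad t=u\tau .
\end{equation}
There $U$ is the quotient of the surface with coordinates $(u,\tau)$,
$\tau\neq0$, by the free action $(u,\tau)\mapsto(\epsilon u,\epsilon^{-1}\tau)$
of the cube roots of unity. So $(u,\tau)$ gives an adapted chart.

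\begin{proposition}\label{prop:graded}
The singularity $V$ is Gorenstein, and the functions $f_{i}=x^{i}t$,
$0\leq i\leq k$, lie in $R_{1}$ and satisfy (\ref{eq:cubic}). For each $l$,
condition $(*)$ holds with $\Delta=\Delta_{l}$, $W=1$, $\nu=0$, $e=3$.
\end{proposition}

\begin{proof}
Consider the form $t^{-3}\,dt\wedge dx/y$. It is holomorphic and nowhere zero
above the finite points of $C$ other than the $p_{l}$. Above infinity,
$t'=x^{k}t$ is a fiber coordinate, and the form is
$(t')^{-3}dt'\wedge x^{2k}dx/y$. In the chart (\ref{eq:chart}) it is
$3\tau^{-3}d\tau\wedge du/y$. It therefore has no zeros or poles on $U$.

The space $H^{0}(C,kH)$ consists of the polynomials in $x$ of degree at most
$k$, which proves the assertion about the $f_{i}$.

A meromorphic function of weight one is $\varphi t$, with $\varphi$ a rational
function on $C$. Its order along $\Delta_{l}$ is
$3\operatorname{ord}_{p_{l}}\varphi+1$. The functions in $(*)$ have poles of
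order at most 6, so they satisfy $\varphi\in H^{0}(kH+2p_{l})$. Since $x$ is
unramified at $p_{l}$, Riemann--Roch gives
\[
h^{0}(kH+2p_{l})=2+h^{0}(kH-2p_{l})=k+1=h^{0}(kH).
\]
Hence $\varphi\in H^{0}(kH)$, and $\varphi t$ is holomorphic.
\end{proof}

\subsection{Regluing a Brieskorn singularity}\label{sec:reglue}
We reuse the letters $R$, $V$, $U$, $t$, $x$. Let
$\alpha_{1},\ldots,\alpha_{n}$ be as in Theorem \ref{thm:sphere}, let
$A=\alpha_{1}\cdots\alpha_{n}$, and put
\[
R=\C[s,t,z_{1},\ldots,z_{n}]\big/
\bigl(z_{i}^{\alpha_{i}}-(s-\lambda_{i}t):1\leq i\leq n\bigr),
\]
where the $\lambda_{i}$ are distinct negative real numbers. Give $s$ and $t$
weight $A$, and $z_{i}$ weight $A/\alpha_{i}$. Then $V=\Spec R$ is a Brieskorn
complete intersection with link $\Sigma(\alpha_{1},\ldots,\alpha_{n})$
\cite{nr}. The fibers of $\zeta=s/t:U\to\PP^{1}$ are the orbits, and they are
free except above the $\lambda_{i}$. The form
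\[
\omega=\frac{ds\wedge dt}{\prod z_{i}^{\alpha_{i}-1}}
\]
has no zeros or poles on $U$. Its weight is $-a$, where
\[ a=-2A+\sum(\alpha_{i}-1)A/\alpha_{i}. \]

Every integer $j$ can be written uniquely as
\[ j=d(j)A+\sum j_{i}A/\alpha_{i},\qquad d(j)\in\Z,\quad 0\leq j_{i}<\alpha_{i}. \]
A meromorphic function of weight $j$ is $\prod z_{i}^{j_{i}}$ times a
homogeneous rational function of degree $d(j)$ in $s,t$. It is holomorphic
exactly where the second factor is. Thus the holomorphic functions of weight
$j$ form the sheaf $\OO(d(j))$ on $\PP^{1}$. From the definitions,
\begin{equation}\label{eq:d}
d(j)+d(a-j)=-2,\qquad\text{and}\qquad d(j)\geq -2\ \text{ if }j\geq a .
\end{equation}

Let $\Delta_{l}$ be the orbit $\zeta=l$, for $l=0,\ldots,k$, and let $\Delta$
be their union. Take a real polynomial $P$ with
$P'(\zeta)=\prod_{l}(\zeta-l)^{12}$. Its degree is $N=12k+13$. It is increasing
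on the real line, so the values $P(l)$ are distinct. Put
\[
x=P(\zeta),\qquad
f=t^{kN}\prod_{l=0}^{k}(s-lt)\prod_{i=1}^{n}z_{i}^{\rho_{i}},\qquad
\rho_{i}=\Bigl\lceil\frac{\alpha_{i}-1}{5}\Bigr\rceil .
\]
The function $f$ has a simple zero along each $\Delta_{l}$. Its weight is
\[
W=rA+\sum\rho_{i}A/\alpha_{i},\qquad r=kN+k+1=12k^{2}+14k+1 .
\]
Finally, set $\nu=a-3W$ and $b=a+W$.

\begin{proposition}\label{prop:weights}
We have $\nu\geq W$ and $4\nu\geq a$. Condition $(*)$ holds for these $\Delta$,
$W$, $\nu$, with $e=4$.
\end{proposition}

\begin{proof}
Both inequalities say that $a\geq 4W$. Put $\sigma=\sum 1/\alpha_{i}$. The
$\alpha_{i}$ are distinct and at least 2, so $\sigma\leq\log(n+1)$. Since
$\rho_{i}\leq(\alpha_{i}+3)/5$,
\[
a/A=n-2-\sigma,\qquad W/A\leq r+(n+3\sigma)/5 .
\]
It is therefore enough that $n\geq 20r+10+17\sigma$. For $k\geq3$ we have
\[ 20r+10=240k^{2}+280k+30\leq 340k^{2}\leq 0.85\,n, \]
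and $17\log(n+1)\leq 0.15\,n$ because $n\geq 3600$.

Next, $d(2W)\geq 2r$. Also
\[ 5W-a=(5r+2)A+\sum(5\rho_{i}-\alpha_{i}+1)A/\alpha_{i} \]
with nonnegative coefficients, so $d(5W-a)\geq 5r+2$. By (\ref{eq:d}),
\begin{align*}
d(W+\nu)&=-2-d(2W)\leq -2r-2,\\
d(W+2\nu)&=-2-d(5W-a)\leq -5r-4 .
\end{align*}
The functions in $(*)$ are thus meromorphic sections of line bundles on
$\PP^{1}$ of degree less than $-2r$, with at most $8(k+1)$ poles counted with
multiplicity. Since $8(k+1)\leq 2r$, they are zero.
\end{proof}

\begin{proposition}\label{prop:coords}
An invariant neighborhood of each $\Delta_{l}$ has coordinates $(u,\tau)$ of
weights $0$ and $1$, identifying it with the product of a disc and $\C^{*}$, in
which
\[ f=u\tau^{W},\qquad \omega=-\tfrac1b\,df\wedge d(\tau^{-b}). \]
\end{proposition}

\begin{proof}
The orbit is free and $f$ vanishes simply along it, so there are coordinates
$(u_{0},\tau_{0})$ of this kind with $f=u_{0}\tau_{0}^{W}$. Write
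$\omega=h(u_{0})\tau_{0}^{-a-1}du_{0}\wedge d\tau_{0}$, where
$h=\sum h_{j}u_{0}^{j}$ and $h_{0}\neq 0$. For any function $\eta(u_{0})$,
\[
df\wedge d(\eta\tau_{0}^{-b})
=-(b\eta+Wu_{0}\eta')\,\tau_{0}^{-a-1}du_{0}\wedge d\tau_{0}.
\]
This equals $-b\omega$ for $\eta=\sum bh_{j}u_{0}^{j}/(b+jW)$, a convergent
series with $\eta(0)\neq0$. Take $\tau=\tau_{0}\eta^{-1/b}$ and $u=f/\tau^{W}$.
\end{proof}

We now change the analytic structure without changing the link. The technique
of regluing a neighborhood of a negative curve, and lifting sections by the
theorem on formal functions, rests on Grauert's work \cite{g1,g2}. It is also
the technique used in \cite{openai}, whose curve moreover satisfies an equality
of section counts like the one in the proof of Proposition \ref{prop:graded}.

Let $\overline V=(U\times\C)/\C^{*}$ be the partial resolution of $V$ obtained
by adding an origin to each orbit. The added points form a curve
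$E\cong\PP^{1}$, which carries a cyclic quotient singularity of $\overline V$
at each $\lambda_{i}$. The coordinates of Proposition \ref{prop:coords} extend
to $\overline V$, with $E=\{\tau=0\}$. Choose $\varepsilon$ so small that the
$k+1$ discs $|u|\leq 2\varepsilon$ in $E$ are defined and disjoint, and avoid
$\infty$ and the $\lambda_{i}$. Cover $\overline V$ by the \textit{inner
pieces} $\{|u|<\varepsilon\}$ and one \textit{outer piece}, the complement of
the sets $\{|u|\leq\varepsilon/2\}$. On each overlap, for $\tau$ small, define
\[
\Phi(u,\tau)=\bigl(uJ^{W/b},\ \tau J^{-1/b}\bigr),\qquad J=1+\tau^{\nu}u^{-4},
\]
using principal branches. This map fixes $E$ pointwise and is tangent to the
identity along it. Identify the point $(u,\tau)$ of an inner piece with the
point $\Phi(u,\tau)$ of the outer piece. After shrinking toward $E$, we obtain
a normal surface $\overline X$ containing $E$.

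The singular points of $\overline X$ are those of $\overline V$, and the
sheaves $\OO(-jE)/\OO(-(j+1)E)=\OO_{E}(d(j))$ are unchanged. Resolving the
quotient singularities therefore gives the same weighted graph as before. It is
negative definite, so by \cite{g2} there is a contraction
$\psi:\overline X\to X$ of $E$ to a normal point $o$. The link of $(X,o)$ is
$\Sigma(\alpha_{1},\ldots,\alpha_{n})$.

\begin{proposition}\label{prop:X}
The singularity $X$ is Gorenstein. There are $f_{0},\ldots,f_{k}\in\m_{X}$
satisfying (\ref{eq:cubic}) such that, on the outer piece, $f_{i}-fx^{i}$
vanishes to order greater than $W$ along $E$.
\end{proposition}

\begin{proof}
Since $\nu-b=-4W$, we have
\[ \Phi^{*}f=f,\qquad \Phi^{*}(\tau^{-b})=\tau^{-b}+f^{-4}. \]
By Proposition \ref{prop:coords}, $\Phi^{*}\omega=\omega$. So $\omega$ defines
a nowhere vanishing holomorphic form on $\overline X-E$, and $f$ defines a
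holomorphic function on $\overline X$.

It remains to lift $x$. Let $Z$ be the closure of the orbit $t=0$ in the outer
piece; $x$ has a pole of order $N$ along $Z$ and no others. Put
$\FF_{j}=\OO_{\overline X}(NZ-jE)$. The quotient $\FF_{j}/\FF_{j+1}$ is
$\OO_{E}(d(j)+N)$, which by (\ref{eq:d}) has no $H^{1}$ for $j\geq a$. As
$4\nu\geq a$, we get $H^{1}(\FF_{4\nu}/\FF_{j})=0$ for all $j>4\nu$. The ideal
$\OO(-AE)$ is invertible with zero set $E$. The theorem on formal functions
\cite{g1} thus identifies the completion of $(R^{1}\psi_{*}\FF_{4\nu})_{o}$
with $\varprojlim_{i}H^{1}(\FF_{4\nu}/\FF_{4\nu+iA})$, and so
\begin{equation}\label{eq:vanish}
(R^{1}\psi_{*}\FF_{4\nu})_{o}=0 .
\end{equation}

Near $\Delta_{l}$, the function $x-P(l)$ is a power series in $u$ divisible by
$u^{13}$. Since $\Phi^{*}u^{j}=u^{j}J^{jW/b}$, we can expand
\[ \Phi^{*}x=P(l)+\sum_{i\geq 0}\tau^{i\nu}u^{13-4i}g_{i}(u), \]
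with each $g_{i}$ holomorphic on the whole disc. Keeping $P(l)$ and the terms
with $i\leq 3$ gives a holomorphic function on the inner piece, which differs
from $\Phi^{*}x$ on the overlap by a section of $\FF_{4\nu}$. These differences
form a \v Cech 1-cocycle. By (\ref{eq:vanish}) it becomes a coboundary after
$\overline X$ is shrunk. We obtain a section $\tilde x$ of
$\OO_{\overline X}(NZ)$ such that $\tilde x-x$ is a section of $\FF_{4\nu}$ on
the outer piece. Since $f$ vanishes to order $kN$ along $Z$ and to order $W$
along $E$, the functions $f_{i}=f\tilde x^{i}$, $0\leq i\leq k$, have the
required properties.
\end{proof}

\section{Excluding complete intersection covers}\label{sec:covers}

By Proposition \ref{prop:cubic}, it remains to show in each case that
$f_{0},\ldots,f_{k}$ persist. To apply Proposition \ref{prop:trace} we must
know that the relevant functions on an arbitrary cover are movable. In the
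first case this comes from the transcendence of the $\beta_{l}$, and in the
second from the regluing.

\subsection{Covers of the quasi-homogeneous singularity}
Use the notation of Section \ref{sec:graded}. Let $U'\to U$ be a finite
connected covering, with graded coordinate ring $R'$.

\begin{proposition}\label{prop:move1}
Fix $l$. Every homogeneous $F\in R'$ is movable for $\Delta=\Delta_{l}$, $W=1$,
$\nu=0$, $e=3$, and $\kappa=-1/3$.
\end{proposition}

\begin{proof}
Choose a derivation $\delta$ of $\C$ over $\Q$ with $\delta\beta_{l}=1$ and
$\delta\beta_{j}=0$ for $j\neq l$. The curve $C$ is defined over $\Q$, so
$\delta$ extends to a derivation $\partial$ of the function field of $U$ with
$\partial x=\partial y=\partial t=0$. This extends uniquely to all finite field
extensions. The commutator $[\xi,\partial]$ kills $\C$, $x$ and $t$, so it is
zero. Hence $\dot F=\partial F$ has the same weight as $F$.

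To locate the poles of $\dot F$, recall that a derivation of a ring extends
uniquely to any \'etale algebra over it. Away from the orbits $\Delta_{j}$, the
surface $U'$ is \'etale over the $\C^{*}$-bundle defined by $kH$. That bundle
is covered by affine sets with coordinate rings $S\otimes_{\Q}\C$ on which
$\partial=1\otimes\delta$. So $\dot F$ is regular away from the preimages of
the $\Delta_{j}$.

Near $\Delta_{j}$, pull $U'$ back by the \'etale substitution
$x-\beta_{j}=u^{3}$, $t=u\tau$. Along $u=0$ the result is \'etale over
$\Spec\C[u,\tau^{\pm1}]$. The derivation $\partial'$ which extends $\delta$ and
kills $u$ and $\tau$ therefore preserves regular functions there.
Differentiating the substitution gives
\[
\partial u=-\frac{\delta\beta_{j}}{3u^{2}},\qquad
\partial\tau=\frac{\tau\,\delta\beta_{j}}{3u^{3}} .
\]
Thus $\partial=\partial'$ if $j\neq l$, and $\dot F$ is regular above
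$\Delta_{j}$. If $j=l$, then $\partial=\partial'+v$ with $v$ as in
(\ref{eq:v}), and $\dot F-vF=\partial'F$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graded}]
Suppose that $g=\sum c_{i}f_{i}$, with $c_{i}\in\C$, lies in the square of the
maximal ideal of the cover. Since $R'$ is graded, $g$ is a sum of products $FG$
of homogeneous elements whose weights are positive and add up to 1. Also
$g=\tr g$. By Propositions \ref{prop:trace}, \ref{prop:graded} and
\ref{prop:move1}, $g$ vanishes to order at least two along each $\Delta_{l}$.
But in the chart (\ref{eq:chart}),
\[ g=u\tau\sum_{i} c_{i}(\beta_{l}+u^{3})^{i}. \]
So the polynomial $\sum c_{i}T^{i}$, of degree at most $k$, has the $k+1$ roots
$\beta_{l}$, and is zero. The $f_{i}$ therefore persist, and Proposition
\ref{prop:cubic} applies.
\end{proof}

\subsection{Covers of the reglued singularity}
Use the notation of Section \ref{sec:reglue}, and let $Y$ be a cover of $X$. We
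first attach to it a covering of the Brieskorn surface $U$.

The covering $Y-\{o\}\to\overline X-E$ consists of coverings of the inner and
outer pieces (near $E$, with $E$ removed), together with gluing maps lying over
$\Phi$. The coverings of the pieces extend uniquely to the corresponding
$\C^{*}$-invariant open subsets of $U$, which have the same homotopy type.
Replacing $J$ by $1+\lambda\tau^{\nu}u^{-4}$, $0\leq\lambda\leq1$, gives a
homotopy between the identity and $\Phi$. Lifting it turns the gluing maps into
maps lying over the identity, and these define a finite connected covering
$U'\to U$. Conversely, $Y-\{o\}$ is recovered by regluing $U'$ along the lift
$\Phi'$ of $\Phi$ which this homotopy joins to the identity.

An element $F\in\m_{Y}$ is therefore given by holomorphic functions $F^{\out}$
and $F^{\inn}$ on the parts of $U'$ above the outer and inner pieces, near $E$,
such that
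\begin{equation}\label{eq:glue}
F^{\inn}=F^{\out}\circ\Phi'
\end{equation}
on the overlaps. Expand them in Fourier series for the lifted circle action:
\[ F^{\out}=\sum_{q}F^{\out}_{q},\qquad F^{\inn}=\sum_{q}F^{\inn}_{q}. \]
Here $q$ runs over $\frac1m\Z$ for some $m$, and the term indexed by $q$ is
holomorphic of weight $q$. Each term extends by homogeneity to the whole
invariant open set. Only $q>0$ occurs, because $F$ tends to zero at $E$.

\begin{proposition}\label{prop:move2}
For $0<q<W$, the functions $F^{\out}_{q}$ and $F^{\inn}_{q}$ together define a
holomorphic function $F_{q}$ on $U'$. It is movable for the data of Proposition
\ref{prop:weights}, the charts of Proposition \ref{prop:coords}, and
$\kappa=1/b$.
\end{proposition}

\begin{proof}
Locally on an overlap, a function of weight $q$ is $\tau^{q}\varphi(u)$. Its
composite with $\Phi'$ is
\[
\tau^{q}J^{-q/b}\varphi(uJ^{W/b})=\tau^{q}\varphi+v(\tau^{q}\varphi)+\cdots,
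\]
where the omitted terms have weights $q+2\nu,q+3\nu,\ldots\,$. Now suppose
$0<q<W$. Then $q<\nu$ by Proposition \ref{prop:weights}, so $F^{\out}$ has no
terms of weights $q-\nu,q-2\nu,\ldots\,$. Comparing the terms of weights $q$
and $q+\nu$ in (\ref{eq:glue}) gives
\[
F^{\inn}_{q}=F^{\out}_{q},\qquad
F^{\inn}_{q+\nu}=F^{\out}_{q+\nu}+vF^{\out}_{q}.
\]
The first equation defines $F_{q}$. By the second, we may define $\dot F_{q}$
to be $-F^{\out}_{q+\nu}$ above the outer piece and $vF_{q}-F^{\inn}_{q+\nu}$
above the inner pieces. This function has the properties required for
movability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
Take $X$ and $f_{0},\ldots,f_{k}$ as in Proposition \ref{prop:X}. Suppose that
on a cover $Y$ we have
\[
\sum_{i}c_{i}f_{i}=\sum_{j}F^{(j)}G^{(j)},\qquad
c_{i}\in\C,\quad F^{(j)},G^{(j)}\in\m_{Y}.
\]
The terms of weight $W$ above the outer piece give
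\[
f\sum_{i}c_{i}x^{i}=\sum_{j}\ \sum_{0<q<W}F^{(j)}_{q}\,G^{(j)}_{W-q}.
\]
The sum on the right is finite, and the identity holds on all of $U'$ by
analytic continuation. The left side is its own trace. By Propositions
\ref{prop:trace}, \ref{prop:weights} and \ref{prop:move2}, it vanishes to order
at least two along each $\Delta_{l}$. Since $f$ has only a simple zero there,
$\sum c_{i}P(l)^{i}=0$ for $l=0,\ldots,k$. The $k+1$ values $P(l)$ are
distinct, so all the $c_{i}$ vanish. Hence the $f_{i}$ persist, and Proposition
\ref{prop:cubic} shows that every cover of $X$ has embedding dimension greater
than $k$ and that none is a complete intersection.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson} D. E. Anderson, \textit{A cusp singularity with no Galois
cover by a complete intersection}, arXiv:math/0109112.

\bibitem{g1} H. Grauert, \textit{Ein Theorem der analytischen Garbentheorie und
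die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES \textbf{5} (1960).

\bibitem{g2} H. Grauert, \textit{\"Uber Modifikationen und exzeptionelle
analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem{hochster} M. Hochster, \textit{The Zariski--Lipman conjecture in the
graded case}, J. Algebra \textbf{47} (1977), 411--424.

\bibitem{kallstrom} R. K\"allstr\"om, \textit{The Zariski--Lipman conjecture
for complete intersections}, J. Algebra \textbf{337} (2011), 169--180.

\bibitem{ll} A. Landesman and D. Litt, \textit{Applications of the algebraic
geometry of the Putman--Wieland conjecture}, arXiv:2209.00718.

\bibitem{lmn} I. Luengo-Velasco, A. Melle-Hern\'andez, and A. N\'emethi,
\textit{Links and analytic invariants of superisolated singularities},
J. Algebraic Geom. \textbf{14} (2005), 543--565.

\bibitem{n1} W. D. Neumann, \textit{A calculus for plumbing applied to the
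topology of complex surface singularities and degenerating complex curves},
Trans. Amer. Math. Soc. \textbf{268} (1981), 299--344.

\bibitem{n2} W. D. Neumann, \textit{Abelian covers of quasihomogeneous surface
singularities}, Proc. Sympos. Pure Math. \textbf{40}, Part 2, Amer. Math. Soc.,
1983, 233--243.

\bibitem{nr} W. D. Neumann and F. Raymond, \textit{Seifert manifolds, plumbing,
$\mu$-invariant and orientation reversing maps}, Lecture Notes in Math.
\textbf{664}, Springer, 1978, 163--196.

\bibitem{nw1} W. D. Neumann and J. Wahl, \textit{Universal abelian covers of
quotient-cusps}, Math. Ann. \textbf{326} (2003), 75--93.

\bibitem{nw2} W. D. Neumann and J. Wahl, \textit{Universal abelian covers of
surface singularities}, Trends in Singularities, Birkh\"auser, 2002, 181--190.

\bibitem{okuma} T. Okuma, \textit{Universal abelian covers of certain surface
singularities}, Math. Ann. \textbf{334} (2006), 753--773.

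\bibitem{openai} OpenAI, \textit{A singular normal affine surface with free
tangent sheaf}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{pinkham} H. Pinkham, \textit{Normal surface singularities with
$\C^{*}$ action}, Math. Ann. \textbf{227} (1977), 183--193.

\bibitem{stevens} J. Stevens, \textit{Universal abelian covers of superisolated
singularities}, arXiv:math/0601669.

\end{thebibliography}

\end{document}
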